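\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Ascent concordance via cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two concordant links in thickened surfaces are ascent concordant if every
concordance between them visits a surface of greater genus than both of its
ends. Rushworth proved that there are infinite families of such links. We give
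a proof that uses only the cohomology classes dual to the annuli of a
concordance.

We also find ascent concordant knots in every positive genus. Like Rushworth's,
our examples rely on a convention for identifying the two ends of a cobordism.
We show that the theorem is false without it.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

The subject of this paper is the genus of the surfaces met along a concordance.
A concordance between links in \( \Sigma \times I \) and \( \Sigma' \times I \)
consists of a \(3\)-manifold \(M\) running from \( \Sigma \) to \( \Sigma' \),
together with annuli \( S \subset M \times I \) joining the links \cite{Turaev}.
A Morse function sweeps \(M\) out by level surfaces. An index \(2\) critical
point is \emph{exceeding} if the level that follows it has greater genus than
both \( \Sigma \) and \( \Sigma' \). Rushworth showed that such points cannot
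always be avoided, so that an analogue of the Slice-Ribbon Conjecture fails for
links in thickened surfaces.

\begin{theorem*}[Rushworth \cite{Ascent}]
There are concordant links in thickened surfaces such that, for every
concordance \( (S,M) \) between them, every Morse function on \(M\) has an
exceeding index \(2\) critical point. There are infinite families of such
\emph{ascent concordant} links.
\end{theorem*}

We obtain this as Theorem \ref{Thm:main}. The proof is contained in Section
\ref{Sec:cup}, and runs as follows. Each annulus of a concordance is dual to a
class in \( H^1(M;\Z) \). If two components of a link in the thickened torus
cross once, the cup product of their classes is nonzero on every level, so every
level has positive genus. In the absence of exceeding points the genus is
therefore constant, and the same classes then show that the slopes of the
components are preserved. A Dehn twist changes a slope, but preserves the
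concordance class.

The theorem concerns links up to isotopy in a fixed surface, and presupposes
that a cobordism of constant genus cannot apply a Dehn twist to that surface.
This is not part of the formal definition of cobordism in \cite{Ascent}, but it
is imposed in \cite[Section 4.2.1]{Ascent}, and all of the examples there depend
on it. We state it as Convention \ref{Con:ends}. It does not weaken the theorem,
for in Theorem \ref{Thm:free} we show that without it there are no ascent
concordant links at all.

Two proofs are given in \cite{Ascent}. One develops an augmented Khovanov
homology and its behaviour under cobordisms. The other
\cite[Sections 4.2.1 and 4.2.2]{Ascent} is elementary, and is the simplest
earlier proof that we know. It realises a Dehn twist by a handle slide, converts
a concordance of constant genus into one in a product by removing critical
points in several stages, and excludes a spherical level by cutting \(M\) there
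and computing the kernel of a map on homology. From that argument we take the
idea of twisting a link whose components span the homology of the torus, and the
aim of excluding spherical levels. The simplification is that the dual classes
do the work of both the removal of critical points and the kernel computation.
The concordance under study is never modified, and no handle slides are needed.

In \cite{Ascent} link homology is used to reach links whose components do not
span the homology of the surface. We do not revisit those particular links, or
the homology theory, but in Theorem \ref{Thm:knots} we produce families of this
kind using linking numbers in double covers. They consist of knots, and so
answer \cite[Question 1]{Ascent}.

Section \ref{Sec:conc} fixes definitions and Section \ref{Sec:cup} proves the
theorem above. Section \ref{Sec:knots} treats knots, and Section \ref{Sec:free}
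shows that the convention is necessary; the proof of the theorem uses neither.
All manifolds are smooth.

\section{Concordance of links in thickened surfaces}\label{Sec:conc}

We recall the definitions of \cite[Section 2]{Ascent}, and then state the
convention on the ends of a cobordism.

\subsection{Ascent and descent}

The surfaces that we thicken are closed and orientable. They may be
disconnected, in which case the genus is the sum of the genera of the
components. Links in \( \Sigma \times I \) are taken up to isotopy.

\begin{definition}[Concordance]
A \emph{concordance} from \( L \subset \Sigma \times I \) to
\( L' \subset \Sigma' \times I \) is a pair \( (S,M) \). Here \(M\) is a compact
orientable \(3\)-manifold with \( \partial M = \Sigma \sqcup \Sigma' \), and
\( S \subset M \times I \) is a properly embedded disjoint union of annuli with
\( \partial S = L \sqcup L' \), each joining a component of \(L\) to one of
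\(L'\).
\end{definition}

Morse functions \( f \colon M \to [0,1] \) have distinct critical values, with
\( f^{-1}(1) = \Sigma \) and \( f^{-1}(0) = \Sigma' \). A \emph{level} is the
preimage of a regular value. Reading from \( \Sigma \) to \( \Sigma' \), a
critical point of index \(i\) attaches a \( (3-i) \)-handle. The genus of the
level rises by one at a \(1\)-handle with both feet on the same component, and
falls by one at a \(2\)-handle attached along a nonseparating curve. Other
handles leave it unchanged. Thus \(f\) has no exceeding critical point if and
only if every level has genus at most \( \max ( g(\Sigma), g(\Sigma') ) \).

\begin{definition}[Descent, pseudostrict, ascent]
A concordance is \emph{descent} if \(M\) has a Morse function with no exceeding
critical point, and \emph{pseudostrict} if \(M\) has a Morse function whose
levels all have the same genus. Concordant links are \emph{ascent concordant} if
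no concordance between them is descent.
\end{definition}

\subsection{Identifying the ends}

In \cite[Section 4.2.1]{Ascent} a product with a twisted boundary identification
is not accepted as a concordance from a link to its image under the twist, and a
pseudostrict concordance is treated as carrying the surface along unchanged. We
need only the homological content of this rule.

\begin{convention}\label{Con:ends}
If a pseudostrict concordance has the same surface \( \Sigma \) at both ends,
then the two inclusions \( \Sigma \hookrightarrow M \) induce the same map on
\( H_1 ( - ; \Z ) \), and hence on \( H^1 ( - ; \Z ) \).
\end{convention}

The convention is in force until Section \ref{Sec:free}.

\begin{remark}
One may instead regard a Morse function as part of the data of a concordance,
and apply the convention only when that function has constant genus. This is the
reading under which the concordances of \cite{Ascent}, which are products with a
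cancelling pair of handles, are ascent. Our proofs hold for both readings. We
invoke the convention only when the function at hand has constant genus, and the
concordances that we construct admit no such function.
\end{remark}

\section{Detecting ascent concordance with cup products}\label{Sec:cup}

We give the obstruction in Section \ref{Sub:obs} and the links in Section
\ref{Sub:ex}.

\subsection{Dual classes obstruct descent concordance}\label{Sub:obs}

Let \( (S,M) \) be a concordance, and orient \(M\) and \(S\). An annulus of
\(S\) projects to a relative \(2\)-cycle in \( (M, \partial M) \), which has a
Poincar\'e--Lefschetz dual in \( H^1(M;\Z) \). Duality is compatible with taking
boundaries. Therefore, on each end of \(M\), this \emph{dual class} restricts up
to sign to the Poincar\'e dual of the knot in which the annulus meets that end.

\begin{lemma}\label{Lem:slope}
If a pseudostrict concordance has the same surface \( \Sigma \) at both ends,
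then the two boundary knots of each annulus have the same class in
\( H_1(\Sigma;\Z) \), up to sign.
\end{lemma}

\begin{proof}
By Convention \ref{Con:ends} the two restrictions of its dual class agree.
\end{proof}

\begin{lemma}\label{Lem:cup}
If two components of \( L \subset \Sigma \times I \) have nonzero intersection
number in \( \Sigma \), then every level of a concordance starting at \(L\) has
positive genus.
\end{lemma}

\begin{proof}
Let \( \alpha \) and \( \beta \) be the dual classes of their annuli. A level
\( F = f^{-1}(t) \) is homologous to \( \Sigma \), via \( f^{-1}[t,1] \). Hence
\[
\langle \alpha \smile \beta , [F] \rangle
= \langle \alpha \smile \beta , [\Sigma] \rangle ,
\]
and the right side is the intersection number, up to sign. So
\( H^1(F;\Z) \neq 0 \).
\end{proof}

\subsection{Examples}\label{Sub:ex}

\begin{lemma}\label{Lem:twist}
Let \( \psi \) be an orientation-preserving diffeomorphism of \( \Sigma \). Any
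link \( L \subset \Sigma \times I \) is concordant to \( \psi(L) \).
\end{lemma}

\begin{proof}
Glue \( \Sigma \times [\frac12,1] \) to \( \Sigma \times [0,\frac12] \) by
\( \psi \), so that \( L \times [\frac12,1] \) and
\( \psi(L) \times [0,\frac12] \) join up to form annuli \(S\). Let \(M\) be the
connected sum of the result with \( \RP^3 \), taken away from the projection of
\(S\). In a pseudostrict concordance every \(2\)-handle is attached along a
separating, hence null-homologous, curve, so the first homology is torsion-free.
As \( H_1(M;\Z) \) has torsion, \( (S,M) \) is not pseudostrict and the
convention places no condition on it.
\end{proof}

Let \( T = \R^2 / \Z^2 \), and let \(a\) and \(b_n\) be the straight closed
curves through the origin in the classes \( (1,0) \) and \( (n,1) \). For
\( n \in \Z \) set
\[
L_n = \left( a \times \{ \tfrac13 \} \right) \cup
\left( b_n \times \{ \tfrac23 \} \right) \subset T \times I .
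\]

\begin{theorem}\label{Thm:main}
The links \( L_m \) and \( L_n \) are ascent concordant whenever \( m \neq n \).
\end{theorem}

\begin{proof}
The Dehn twist \( (x,y) \mapsto (x+y,y) \) takes \( L_n \) to \( L_{n+1} \), so
the links are concordant by Lemma \ref{Lem:twist}. Suppose that a concordance
from \( L_m \) to \( L_n \) has a Morse function with no exceeding critical
point. Every level then has genus at most \(1\). Since \(a\) and \(b_m\) cross
once, Lemma \ref{Lem:cup} shows that every level has genus exactly \(1\), so the
concordance is pseudostrict. By Lemma \ref{Lem:slope} the class \( (m,1) \)
equals \( \pm (1,0) \) or \( \pm (n,1) \), which is false.
\end{proof}

This completes the proof of the theorem stated in Section \ref{Sec:intro}.

\begin{remark}
Lemma \ref{Lem:twist} does not reparametrise the ends. Regluing by a Dehn twist
is a Dehn surgery in the interior of \( \Sigma \times [0,1] \) \cite{Lickorish},
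and yields the manifold that \cite{Ascent} builds by stabilising, sliding and
destabilising. The \( \RP^3 \) summand is one more surgery. It ensures that the
exceeding points cannot be removed by changing the Morse function.
\end{remark}

\section{Detecting ascent concordant knots}\label{Sec:knots}

For knots we replace Lemma \ref{Lem:cup} with a statement about double covers.
The linking numbers that appear are versions of Kauffman's odd writhe
\cite{Kauffman}, whose concordance invariance is known \cite{BCG,Doubled}. The
idea of testing every nonzero class in \( H^1(\Sigma;\Z_2) \) comes from the
totally nontrivial condition of \cite[Definition 4.1]{Ascent}.

\subsection{Double covers obstruct descent concordance}

For disjoint oriented knots \( K, K' \) in a thickened oriented surface, let
\( \lk(K,K') \) be the signed count of the crossings at which \(K\) passes over
\(K'\). This is an isotopy invariant.

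\begin{lemma}\label{Lem:lk}
If \(K\) and \(K'\) are joined by disjoint annuli in \( M \times I \) to knots
lying over different components of the terminal surface, then
\( \lk(K,K') = 0 \).
\end{lemma}

\begin{proof}
Perturb the annuli so that their projections to \(M\) are transverse. The pairs
of points, one from each annulus, with the same projection form a compact
oriented \(1\)-manifold. There are no crossings at the terminal end, so its
boundary is the set of crossings between \(K\) and \(K'\). The annuli are
disjoint, so along each arc the same one stays higher in \(I\). The arcs
therefore match the crossings at which \(K\) is over \(K'\) in pairs of opposite
sign.
\end{proof}

\begin{proposition}\label{Prop:cover}
Let \( \Sigma \) be connected of genus \(g\), and let
\( K \subset \Sigma \times I \) be an oriented knot. Suppose that in every
connected double cover of \( \Sigma \) to which \(K\) lifts, the two lifts have
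nonzero linking number. Then every level of a concordance starting at \(K\) has
genus at least \(g\).
\end{proposition}

\begin{proof}
Suppose that \( F = f^{-1}(t) \) has genus \( h < g \), and put
\( M' = f^{-1}[t,1] \). By duality the image of
\[
H^1(M';\Z_2) \longrightarrow H^1(\Sigma;\Z_2) \oplus H^1(F;\Z_2)
\]
has half the dimension of the target, namely \( g+h \). As \( g+h > 2h \), it
contains an element \( (\gamma,0) \) with \( \gamma \neq 0 \). Thus \(M'\) has a
double cover that is connected over \( \Sigma \) and trivial over \(F\). Extend
it by the trivial cover over the rest of \(M\). The annulus deformation retracts
to its terminal knot, so it lifts to two disjoint annuli, and these end in
different sheets. By Lemma \ref{Lem:lk} the lifts of \(K\) have linking number
zero, a contradiction.
\end{proof}

\subsection{Examples}

\begin{theorem}\label{Thm:knots}
If \( \Sigma \) is connected of genus \( g \geq 1 \), then \( \Sigma \times I \)
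contains an infinite family of pairwise ascent concordant knots.
\end{theorem}

\begin{proof}
Let \(a\) and \(c\) be simple closed curves on \( \Sigma \) that cross once, and
put \( U = a \times \{ \frac12 \} \). Choose \(2g\) disjoint arcs in
\( \Sigma \times I \), meeting \(U\) exactly in their endpoints, which close up
along \(U\) to a basis \( x_1 , \dots , x_{2g} \) of \( H_1(\Sigma;\Z_2) \).
Push a finger of \(U\) along each arc and through the strand at the far end.
Giving the finger a half twist if necessary, arrange that each passage changes a
negative crossing to a positive one. Call the resulting knot \(K\).

Consider the double cover given by a nonzero \( \gamma \in H^1(\Sigma;\Z_2) \)
with \( \gamma(a) = 0 \). The lifts of \(U\) have no crossings. The \(i\)-th
crossing change lifts to two crossing changes. If \( \gamma(x_i) = 0 \), each is
between a lift and itself. Otherwise each is between the two lifts, and raises
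their linking number by one. The lifts of \(K\) therefore have linking number
\( 2 \, \# \{ i : \gamma(x_i) \neq 0 \} > 0 \).

Let \( K_n \) be the image of \(K\) under the \(n\)-th power of a Dehn twist
about \(c\). These knots are concordant by Lemma \ref{Lem:twist}, and all
satisfy the hypothesis of Proposition \ref{Prop:cover}. A descent concordance
between two of them is therefore pseudostrict. For a suitable orientation of
\(c\) we have \( [K_n] = [a] + n[c] \), and these classes are distinct even up
to sign. Lemma \ref{Lem:slope} completes the proof.
\end{proof}

\section{Necessity of the convention}\label{Sec:free}

In this section we drop Convention \ref{Con:ends}. Mapping cylinders then give
descent concordances between all of the pairs above, and between those of
\cite{Ascent}. We show that no other pairs can take their place.

\begin{theorem}\label{Thm:free}
Without Convention \ref{Con:ends}, any two concordant links are descent
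concordant.
\end{theorem}

The convention is vacuous when one end is a sphere. So, with or without it, no
knot is ascent concordant to the unknot; this question was raised in
\cite{Ascent,Sliceness}. The proof extends the covering argument of Boden and
Nagel \cite{BodenNagel}, which treats classical knots, and is organised like
Kuperberg's theorem on minimal genus representatives \cite{Kuperberg}.

\subsection{Covers and compression bodies}

A \emph{compression body on} \( \Sigma \) is obtained from
\( \Sigma \times [0,1] \) by attaching \(2\)- and \(3\)-handles on the side
\( \Sigma \times \{0\} \). Boundary spheres are allowed. We use two known facts
about compact connected orientable \(3\)-manifolds.

\begin{enumerate}
\item[(A)] If \(M\) is irreducible, then every connected cover of \(M\) with
finitely generated fundamental group is a compact manifold with a closed subset
of its boundary removed. This was conjectured by Simon, and follows from his
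work \cite{Simon} together with geometrisation and the tameness theorem. See
\cite[Section 9]{Canary} for the deduction by Long and Reid, and \cite{Gitik}
for the form stated here.
\item[(B)] If \( \Sigma \) is a component of \( \partial W \) and
\( \pi_1(\Sigma) \to \pi_1(W) \) is onto, then \(W\) is a compression body on
\( \Sigma \). For irreducible \(W\) see \cite[Lemma 4.1]{BJM}. In general the
prime summands not containing \( \Sigma \) are simply connected, and so are
balls by the Poincar\'e Conjecture.
\end{enumerate}

\begin{lemma}\label{Lem:embed}
Let \( \Sigma \) be a boundary component of a compact connected orientable
\(3\)-manifold \(M\). Let \(N\) be the cover of \(M\) corresponding to the image
of \( \pi_1(\Sigma) \), and regard \( \Sigma \) as a component of
\( \partial N \). Then any compact subset of \(N\) lies in a connected
submanifold \( N' \supset \Sigma \), cut off by spheres in the interior of
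\(N\), that embeds in a compression body \(W\) on \( \Sigma \). The embedding
fixes \( \Sigma \) and takes \( N' \cap \partial N \) into \( \partial W \).
Both \( N' \hookrightarrow N \) and \( N' \hookrightarrow W \) induce
isomorphisms on \( \pi_1 \).
\end{lemma}

\begin{proof}
Write \(M\) as a connected sum of irreducible manifolds and copies of
\( S^1 \times S^2 \). The lifts of the summing spheres cut \(N\) into punctured
covers of the summands. The piece containing \( \Sigma \) carries
\( \pi_1(N) \), so by van Kampen's theorem the pieces form a tree and all the
others are simply connected. Let \(N'\) be a connected union of finitely many
pieces containing \( \Sigma \) and the compact set. Filling its frontier spheres
with balls gives a finite connected sum of covers of summands. Compactify each
of these, by (A) or by including \( S^2 \times \R \) in \( S^2 \times [0,1] \).
Neither step changes the fundamental group, so the result \(W\) is a compression
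body on \( \Sigma \) by (B).
\end{proof}

\subsection{Reduced links}

Say that \(L\) \emph{compresses} to \(L'\) if there is a concordance from \(L\)
to \(L'\) whose \(3\)-manifold is a compression body on the surface of \(L\).
This relation is transitive, and the genus never rises along such a concordance.
Surface components that miss the link can be removed by capping them with
handlebodies.

Among the links to which \(L\) compresses, consider those that meet every
component of their thickened surface. Choose one of least genus and, subject to
this, with the most surface components. (There are no more of these than
components of \(L\).) We call a link obtained in this way \emph{reduced}.

\begin{lemma}\label{Lem:fill}
Let \( \Sigma \) be a component of the surface of a reduced link. Suppose that
the part of the link over \( \Sigma \) compresses to a link with diagram \(D\)
on a surface \(F\). Then \(D\) is connected, and cuts a component of \(F\) of
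genus \( g(\Sigma) \) into discs.
\end{lemma}

\begin{proof}
Attach \(2\)-handles along the boundary of a regular neighbourhood of \(D\), and
cap the components that miss \(D\). This is a further compression, to the
surface \( F_D \) obtained by closing up the neighbourhood with discs. We have
\( g(F_D) \leq g(F) \leq g(\Sigma) \). As the link is reduced, \( F_D \) is
connected and these genera are equal. A connected subsurface with the full genus
of a closed connected surface has only discs in its complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:free}]
We claim that if \( (S,M) \) is a concordance between reduced links \(J\) and
\(J'\), then \(J\) compresses to \(J'\).

Let \( \Sigma \) be a component of the surface of \(J\), and form the cover
\(N\) of Lemma \ref{Lem:embed} for the component of \(M\) containing it. The
annuli that start over \( \Sigma \) lift to disjoint annuli in \( N \times I \).
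Applying the lemma to their projections places them in \( W \times I \). Thus
the part of \(J\) over \( \Sigma \) compresses to a link whose diagram \(D\)
lies in \( N' \cap \partial N \). By Lemma \ref{Lem:fill}, \(D\) is connected
and carries the fundamental group of a component of
\( \partial W \setminus \Sigma \) of genus \( g(\Sigma) \). A compression body
on \( \Sigma \) with such a boundary component is a punctured product. So \(D\)
carries \( \pi_1(W) \), and hence \( \pi_1(N) \).

Let \( \widetilde{\Sigma} \) be the component of \( \partial N \) containing
\(D\). It covers a component \( \Sigma' \) of the surface of \(J'\), and every
annulus that starts over \( \Sigma \) ends over \( \Sigma' \). Join the base
points of \( \Sigma \) and \( \Sigma' \) by a path across one of these annuli.
Since \( \widetilde{\Sigma} \) carries \( \pi_1(N) \), the image of
\( \pi_1(\Sigma) \) in \( \pi_1(M) \) lies in that of \( \pi_1(\Sigma') \). The
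same argument applied to the reversed concordance shows that every annulus
ending over \( \Sigma' \) starts over \( \Sigma \), and that the two images are
equal. Therefore \( \widetilde{\Sigma} \to \Sigma' \) is a diffeomorphism.

Now \( \widetilde{\Sigma} \) lies in \(N'\), so it is a component of
\( \partial W \). After capping the other components of
\( \partial W \setminus \Sigma \), we have compressed the part of \(J\) over
\( \Sigma \) to the part of \(J'\) over \( \Sigma' \). The correspondence
\( \Sigma \mapsto \Sigma' \) is a bijection, and the claim follows.

Finally, let \(L\) and \(L'\) be concordant, and compress them to reduced links
\(J\) and \(J'\). These are concordant, so \(J\) compresses to \(J'\). Follow
the compressions from \(L\) to \(J\) and from \(J\) to \(J'\) by the reverse of
that from \(L'\) to \(J'\). The three pieces inherit compatible orientations
from the original \(3\)-manifold. Levels in the first two have genus at most
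that of the surface of \(L\), and levels in the third have genus at most that of
the surface of \(L'\). The resulting concordance is descent.
\end{proof}

\end{document}
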